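\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\N{{\cal N}}
\def\K{{\cal K}}
\def\I{{\cal I}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\noindent{\large\bf Finite Density of Vector Bosons Created from Vacuum\\ in Conformal Cosmology}
\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve exactly the problem of creation of free longitudinal vector bosons in a flat universe with a stiff equation of state. The initial state is given at the singularity and is required to contain no scale. For a constant ratio $w$ of pressure to density, $-1/3<w\le1$, such a state with a finite density of created bosons exists if and only if $w>1/3$, and it is then unique. Its distribution function is expressed through the energy levels of an anharmonic oscillator.

In the stiff state the density is $n_v=CM_v^2H_0$, with no cutoff, temperature or initial moment. The transverse part of $C$ equals $1/(12\sqrt3\pi^2)$, the longitudinal part is an explicit integral, and we prove that $0.0164<C<0.0249$.

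The same levels give the exact small-mass limit of the spectrum of longitudinal bosons created after inflation, for every $w$ in the above interval.
\end{abstract}

\section{Introduction}

An expanding universe creates massive particles from vacuum~\cite{par}. For conformally coupled scalars the vacuum can be fixed at the singularity, and the created density is finite~\cite{mms}. In the stiff state their distribution is known in terms of Airy functions~\cite{lv}. Transverse vector bosons obey the same equation as these scalars, but longitudinal bosons do not.

Blaschke, Pervushin, Proskurin, Vinitsky and Gusev~\cite{src} studied the creation of $W$ and $Z$ bosons in the stiff state as a possible origin of matter. Solving the Bogoliubov equations numerically, they found that longitudinal bosons dominate and that their density diverges. They attributed this to the mass singularity of the vector field. After inserting a Bose--Einstein factor with $T=(M_W^2H_0)^{1/3}$ they obtained $n_v\simeq0.123\,T^3$. The divergence is also present in the later treatment~\cite{later}. It is known that instantaneous diagonalization of a Hamiltonian can produce such infinities~\cite{ful}. For nonconformal scalars they can be avoided by diagonalizing a modified Hamiltonian at a chosen initial moment~\cite{gp}.

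More recently, longitudinal bosons created by inflation have been studied as dark matter~\cite{gmr,ags,kl,bst}. In these works the modes are found numerically or by joining approximate solutions. Prokopec and Valkenburg~\cite{pv}, working with the dual antisymmetric field, solved the mode equation in the de Sitter and radiation stages, and treated the dust stage approximately. For the related frequency $\omega^2=k^2+{\rm const}\cdot\eta^n$ with even $n$, the first correction in $k^2$ to the Bogoliubov coefficient was recently obtained in~\cite{csz}. We know of no exact longitudinal spectrum for a decelerating universe with $w\neq1/3$.

In this paper we obtain such spectra at all momenta, eqs.~(\ref{Pi}), (\ref{main}) and (\ref{infl}). We find the equations of state for which creation from a scale-free initial state is finite, and we derive the law $n_v=CM_v^2H_0$, eq.~(\ref{C}), within the free theory.

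Two tools are borrowed from the theory of the anharmonic oscillator: the relation of connection coefficients to spectral determinants~\cite{det}, and dispersion relations in the coupling constant~\cite{disp}. Standard formulas for Bessel, Airy and gamma functions~\cite{dlmf} are used without comment.

Section 2 contains the solution of the mode equation. The density is studied in Section 3, and inflationary initial data in Section 4. The conclusion states the limits of the results.

\section{Vector Bosons in a Power-Law Universe}

\subsection{Hamiltonian}

Consider a free real vector field of mass $M_v$ in the metric $ds^2=a^2(\eta)(d\eta^2-d{\bf x}^2)$. After elimination of the time component, the Hamiltonians of a mode of momentum $k$ are~\cite{src}
\be\label{ham}
H^\bot=\frac12\left[p^2+\omega^2v^2\right],\qquad
H^\|=\frac12\left[\frac{\omega^2}{M^2}\,p^2+M^2v^2\right],
\ee
where $M=M_va$ and $\omega^2=k^2+M^2$. The conformal (comoving) density of bosons is
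\be\label{n}
n_v=\frac1{2\pi^2}\int_0^\infty dk\,k^2\left[\N^\|(k)+2\N^\bot(k)\right].
\ee

The longitudinal equations of motion are $v'=\omega^2p/M^2$ and $p'=-M^2v$. For $u=p/M$ they give
\be\label{u}
u''+\left[k^2+M^2-a\,(1/a)''\right]u=0,\qquad v=-\frac{u'+Hu}{M},
\ee
with $H=a'/a$. This is the equation found in~\cite{pv} for the dual field. The canonical form $v_1p_2-p_1v_2$ equals the Wronskian $W(u_1,u_2)=u_1u_2'-u_1'u_2$, so modes are normalized by $W(u,\bar u)=i$. For transverse bosons we put $u=v$.

\subsection{The origin of the divergence}

In~\cite{src} the initial state is the ground state of (\ref{ham}) at a moment $\eta_I$. The instantaneous Bogoliubov coefficients then obey
$$
\alpha'=\Delta'e^{2i\Theta}\beta,\qquad \beta'=\Delta'e^{-2i\Theta}\alpha,\qquad
\Theta=\int_{\eta_I}^\eta\omega\,d\eta,
$$
with $\alpha(\eta_I)=1$, $\beta(\eta_I)=0$. For longitudinal bosons $\Delta=\ln(M/\sqrt\omega)$, so $\Delta'=H+O(k^{-2})$.

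For smooth $a>0$ both coefficients are bounded on a finite time interval, uniformly in $k$. One integration by parts gives $\beta=O(1/k)$, and hence $\alpha'=O(1/k)$. A second one shows that the boundary terms determine $\beta$ up to $O(k^{-2})$. Thus
\be
\N^\|(k,\eta)=\frac{\left|H(\eta)e^{-2i\Theta}-H(\eta_I)\right|^2}{4k^2}+O(k^{-3}).
\ee
The integral (\ref{n}) diverges linearly, with a coefficient independent of the mass. The divergence is therefore of the kind discussed in~\cite{ful}: it comes from the definition of particles at the two ends of the interval. Below we count particles at $\eta\to\infty$ and give the initial data at the singularity.

\subsection{The mode equation}

Let $-1/3<w\le1$, and count $\eta$ from the singularity. The Friedmann equation gives
\be
M=\mu^{s+1}\eta^s,\qquad s=\frac2{1+3w}\ge\frac12 ,
\ee
with a constant $\mu$. In the stiff state
\be\label{mu}
s=\frac12,\qquad a^2=2H_0\eta,\qquad \mu^3=2M_v^2H_0,
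\ee
where $H_0=a^2H$ is an integral of motion. We use units $\mu=1$ and the abbreviations
$$
\lambda=k^2,\qquad \delta=\frac1{s+1},\qquad \theta=\frac{\pi\delta}2 .
$$
Both polarizations obey
\be\label{mode}
u''+\left[\lambda+\eta^{2s}-\frac{\nu^2-1/4}{\eta^2}\right]u=0,\qquad
\nu^\bot=\frac12,\quad \nu^\|=s+\frac12 .
\ee

At late times the evolution is adiabatic. Particles are defined by the solution
$u_{\rm out}\simeq(2\omega)^{-1/2}\exp(-i\int\omega\,d\eta)$, which is unique up to a phase. This solution also exists for negative $\lambda$, and we shall need it there.

\subsection{Initial data}

Omitting $\eta^{2s}$ from (\ref{mode}) gives the massless equation, with the normalized solutions
\be
\chi_k=\tfrac12\sqrt{\pi\eta}\,H^{(2)}_\nu(k\eta),\qquad \bar\chi_k .
\ee
Such Hankel modes are familiar for massless fields~\cite{fp}, and were matched to massive modes of the radiation stage in~\cite{pv}.

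To each massless solution $u_0$ we assign a solution of (\ref{mode}) by
\be\label{volt}
u(\eta)=u_0(\eta)-\int_0^\eta S_k(\eta,\eta_1)\,\eta_1^{2s}\,u(\eta_1)\,d\eta_1 .
\ee
The retarded kernel $S_k$ of the massless equation is entire in $k^2$. For bounded $k$ and $\eta$ it obeys $|S_k|\le{\rm const}\cdot\eta^{1/2+\nu}\eta_1^{1/2-\nu}$. Since $2s+1-2\nu\ge0$, the integral operator is a contraction near $\eta=0$ in the norm $\sup|\eta^{\nu-1/2}u|$, and
\be\label{im}
u-u_0=O(\eta^{\nu+3/2}),\qquad u'-u_0'=O(\eta^{\nu+1/2}).
\ee
No nonzero massless solution is this small. Hence the correspondence is one-to-one, and by (\ref{im}) it preserves Wronskians. We call $u_0$ the \emph{image} of $u$. The iterations converge along any ray in the complex $\eta$ plane, so taking the image commutes with analytic continuation.

Let $u_{\rm in}=\alpha u_{\rm out}+\beta\bar u_{\rm out}$ be the solution with image $\chi_k$, and let $c_{\bf k}$ be its annihilation operator. A homogeneous isotropic state has an occupation number $f_k=\langle c^+_{\bf k}c_{\bf k}\rangle$ and a pair amplitude $g_k=\langle c_{\bf k}c_{-\bf k}\rangle$, with $|g_k|^2\le f_k(1+f_k)$. The final annihilation operator is $\alpha c_{\bf k}+\bar\beta c^+_{-\bf k}$, so the final distribution has the usual form~\cite{par,bst}
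\be\label{gen}
\tilde\N=\N+(1+2\N)f_k+2\,\Re(\alpha\beta g_k),\qquad \N=|\beta|^2 .
\ee

The massless theory is invariant under the dilations $u_0(\eta,{\bf x})\to r\,u_0(r\eta,r{\bf x})$, which act as $c_{\bf k}\to r^{-3/2}c_{{\bf k}/r}$. We call an initial state \emph{scale-free} if it is homogeneous, isotropic and dilation invariant. Then $f_k$ and $g_k$ are constants. One such state is the vacuum $c_{\bf k}|0\rangle=0$, whose distribution $\N$ we now calculate. Unless stated otherwise, the formulas refer to longitudinal bosons.

\subsection{The transfer function}

The momentum $p_{\rm out}=\eta^su_{\rm out}$ has a finite limit at $\eta=0$. For real $\lambda$ define
\be
\Pi(\lambda)=\left|\frac{p_{\rm out}(0;\lambda)}{p_{\rm out}(0;0)}\right|^2 .
\ee
The substitution $x=e^{i\theta}\eta$, $E=e^{-2i\theta}\lambda$ turns (\ref{mode}) into $LY=EY$, where
\be\label{L}
L=-\frac{d^2}{dx^2}+\frac{s(s+1)}{x^2}+x^{2s}.
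\ee
On the half-line $x>0$ this operator is positive and needs no boundary condition, since $s(s+1)\ge3/4$. Its levels $0<E_1<E_2<\dots$ grow as $n^{2s/(s+1)}$, so $\sum E_n^{-2}<\infty$.

The Liouville--Green theorem (\cite{olv}, Ch.~6, Theorem 11.1) gives a solution $Y(x,E)$, entire in $E$, such that
\be\label{Y}
Y\simeq x^{-s/2}\exp\left[-\delta x^{s+1}+\tfrac12E\,\xi(x)\right],\qquad Y'\simeq-x^sY
\ee
as $x\to\infty$ in $|\arg x|\le\theta$, uniformly for bounded $E$. Here $\xi=x^{1-s}/(1-s)$, or $\xi=\ln x$ for $s=1$. Higher powers of $E$ contribute $O(x^{1-3s})\to0$ to the exponent.

On the physical ray the exponent in (\ref{Y}) is purely imaginary for $s\ne1$. Up to a phase, therefore,
\be\label{out}
u_{\rm out}=2^{-1/2}\,Y(e^{i\theta}\eta,e^{-2i\theta}\lambda).
\ee
For $s=1$ the exponent has real part $\pi\lambda/8$, and (\ref{out}) acquires the factor $e^{-\pi\lambda/8}$.

Put $D(E)=\lim_{x\to0}x^sY=W(Y,\phi)$, where $\phi\simeq x^{s+1}/(2s+1)$ is the regular solution. The zeros of $D$ are the $E_n$. At $E=0$ one has $Y=\sqrt{2\delta x/\pi}\,K_b(\delta x^{s+1})$ with $b=1-\delta/2$, whence
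\be
D(0)^2=\pi^{-1}\,\Gamma^2(1-\delta/2)\,(2/\delta)^{1-\delta}.
\ee

To find $D(E)$, take $E<0$ and integrate the identity $W(\partial_EY,\phi)'=Y\phi$. This Wronskian tends to $\partial_ED$ at $x=0$. By (\ref{Y}), which may be differentiated in $E$ by Cauchy's formula, it equals $D\,[\xi/2+o(1)]$ at large $x$. Hence
\be\label{tr}
\partial_E\ln D=\lim_{x\to\infty}\left[\frac{\xi(x)}2-\int_0^x\frac{Y\phi}{D}\,dx_1\right].
\ee
The integrand is the diagonal of the kernel of $(L-E)^{-1}$. The operator $(L-E)^{-1}-L^{-1}$ has a definite sign and a finite trace. Subtracting from (\ref{tr}) its value $-Z$ at $E=0$, we get
$\partial_E\ln D=-Z-\sum_n[(E_n-E)^{-1}-E_n^{-1}]$. Thus, for all $E$,
\be
D(E)=D(0)\,e^{-ZE}\prod_n\left(1-\frac E{E_n}\right)e^{E/E_n}.
\ee

At $E=0$ the integrand in (\ref{tr}) is $\delta x\,I_b(\zeta)K_b(\zeta)$ with $\zeta=\delta x^{s+1}$. Therefore
$$
Z=\delta^{2-2\delta}\int_0^\infty\zeta^{2\delta-1}I_bK_b\,d\zeta
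=\delta^{2-2\delta}\,\frac{\Gamma(\delta)\Gamma(1+\delta/2)\Gamma(1/2-\delta)}{4\sqrt\pi\,\Gamma(2-3\delta/2)} .
$$
The integral converges for $s>1$. For $s<1$ the term $\xi/2$ subtracts the asymptote $1/(2\zeta)$ of $I_bK_b$, which gives the analytic continuation of the same expression.

Taking the modulus of (\ref{out}) at $\eta\to0$, we obtain $|p_{\rm out}(0)|^2=D(0)^2\,\Pi/2$ with
\be\label{Pi}
\boxed{\;\Pi(\lambda)=e^{-\kappa\lambda}\prod_{n=1}^\infty
\left(1-\frac{2\lambda\cos\pi\delta}{E_n}+\frac{\lambda^2}{E_n^2}\right)
e^{2\lambda\cos(\pi\delta)/E_n}\;}
\ee
and
\be\label{kap}
\kappa=2Z\cos\pi\delta=
\frac{\sqrt\pi\,\delta^{2-2\delta}\,\Gamma(\delta)\Gamma(1+\delta/2)}{2\,\Gamma(1/2+\delta)\Gamma(2-3\delta/2)} .
\ee
For $s=1$ the energy $E$ is imaginary and the real constant $Z$ drops out. The extra factor in (\ref{out}) then gives $\kappa=\pi/4$, which is also the value of the last expression in (\ref{kap}).

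\subsection{The dispersion relation}

The coefficient $\beta$ depends on both coefficients in the image of $u_{\rm out}$, whereas $\Pi$ gives only the modulus of the leading one. We recover the rest from analyticity in the mass. Consider
\be\label{psi}
\frac{d^2\psi}{dy^2}=\left[1+\frac{s(s+1)}{y^2}+h\,y^{2s}\right]\psi .
\ee
The solution $\psi=Y(\ell y,-\ell^{-2})$, with $\ell=h^{\delta/2}$, decays as $y\to+\infty$ when $|\arg h|<\pi$. Write its image as
\be\label{PR}
P\,[\K-\pi R(h)\,\I],\qquad \K=\sqrt y\,K_\nu(y),\quad \I=\sqrt y\,I_\nu(y).
\ee
Here $W(\K,\I)=1$, and $\K\simeq By^{-s}$ at small $y$, with $B=2^{\nu-1}\Gamma(\nu)$. Thus $P=\ell^{-s}D(-\ell^{-2})/B$. Since the zeros of $D$ are positive, $P\ne0$ and $R$ is analytic in the sector $|\arg h|<\pi(s+1)$.

For $|\arg h|<\pi$, integration of the derivatives of $W(\K,\psi)$ and $W(\bar\psi,\psi)$ over the half-line gives
\be\label{id}
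\pi R=h\int_0^\infty y^{2s}\K\,\frac\psi P\,dy,\qquad
\pi\,\Im R=\Im h\int_0^\infty y^{2s}\left|\frac\psi P\right|^2dy .
\ee

For $h>0$ the bracket in (\ref{psi}) is positive, so the decaying solution has no zeros. Then $W(\K,\psi)$ increases to zero, $\psi/\K$ decreases, and $0<\psi/P\le\K$. Consequently
\be
0<\frac{R(h)}h\le\sigma_0\equiv\frac1\pi\int_0^\infty y^{2s+1}K_\nu^2(y)\,dy<\infty .
\ee
As $h\to0$ we have $R\to0$, so $\psi/P\to\K$ pointwise by the integral equation (\ref{volt}). As $h\to\infty$ we have $\psi/P\to0$ pointwise by (\ref{Y}). By dominated convergence, $R/h$ tends to $\sigma_0$ and to $0$, respectively.

We now use the following theorem (\cite{ssv}, Theorem 6.2). A function that is analytic off $(-\infty,0]$, is nonnegative for $h>0$, and satisfies $\Im R\cdot\Im h\ge0$ has the form
$$
R=r_0+r_1h+\int_{(0,\infty)}\frac{h\,d\sigma(t)}{1+ht},
$$
with $r_0,r_1\ge0$ and a positive measure $\sigma$. Our two limits give $r_0=r_1=0$ and $\int d\sigma=\sigma_0$. Since $R$ continues analytically through the cut, Stieltjes inversion gives $\pi\,d\sigma/dt=\Im R(e^{i\pi}/t)$.

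Put $t=q^{2s+2}$. At $h=e^{i\pi}/t$ the function $\psi$ is proportional to $u_{\rm out}$ with $\eta=y/q$ and $\lambda=-q^2$. Normalizing it as $u_{\rm out}$, we have
$$
W(\bar\psi,\psi)=-\frac iq=-2\pi i\,|P|^2\,\Im R,\qquad
B^2|P|^2=\tfrac12\,q^{2s}D(0)^2\,\Pi(-q^2).
$$
It follows that
\be\label{R}
R(h)=\int\frac{d\sigma}{h^{-1}+q^{2s+2}},\qquad
d\sigma=\frac{2(s+1)A}{\pi}\,\frac{dq}{\Pi(-q^2)},\qquad
A=\frac{B^2}{\pi D(0)^2}.
\ee

\subsection{The distribution function}

The physical mode corresponds to $y=ik\eta$ and $h=e^{-i\pi s}k^{-2s-2}$. We insert into (\ref{PR}) the relations
$$
K_\nu(iz)=\frac\pi2e^{-i\pi(\nu+1)/2}H^{(2)}_\nu(z),\qquad
I_\nu(iz)=\frac12e^{i\pi\nu/2}\left[H^{(1)}_\nu(z)+H^{(2)}_\nu(z)\right].
$$
For the normalized mode $B|P|=k^s|p_{\rm out}(0)|$. Up to a phase, the image of $u_{\rm out}$ is then
$$
\left[\frac{k^{2s+1}\Pi(k^2)}{2A}\right]^{1/2}\left[(1+G)\chi_k+G\bar\chi_k\right],\qquad
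G=-e^{i\pi(\nu+1/2)}R(h)=e^{i\pi s}R(h).
$$
The coefficient of $\bar\chi_k$ has modulus $|\beta|$, and Wronskians are preserved. Therefore
\be\label{NG}
1+2\,\Re G=\frac{2A}{k^{2s+1}\Pi(k^2)},\qquad \N^\|=\frac{|G|^2}{1+2\,\Re G}.
\ee

For $s<1$ the physical value of $h$ lies in the cut plane, and (\ref{R}) gives
\be\label{G}
G=\int\frac{d\sigma}{k^{2s+2}+e^{-i\pi s}q^{2s+2}} .
\ee
We arrive at the exact distribution for $1/3<w\le1$:
\be\label{main}
\boxed{\;\N^\|(k)=\frac{2(s+1)^2A}{\pi^2}\,k^{2s+1}\,\Pi(k^2)
\left|\int_0^\infty\frac{dq}{\Pi(-q^2)\left(k^{2s+2}+e^{-i\pi s}q^{2s+2}\right)}\right|^2\;}
\ee

The denominator in (\ref{G}) has modulus at least $k^{2s+2}\sin\pi s$. By dominated convergence $k^{2s+2}G\to\sigma_0$, so
\be\label{uv}
\N^\|\simeq\sigma_0^2\,k^{-4s-4},\qquad k\to\infty .
\ee
The identities (\ref{id}), the representation of $R$ by a measure of mass $\sigma_0$, and the second equation (\ref{NG}) hold with the same proofs for $\nu=1/2$, where $G=R$. Hence (\ref{uv}) is also true for $\N^\bot$, with the corresponding $\sigma_0$.

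\section{The Density of Created Bosons}

\subsection{The condition of finiteness}

Consider small momenta, for any $s\ge1/2$ and either polarization. As $k\to0$, the function $k^\nu\chi_k$ tends to a nonzero multiple of $\eta^{1/2-\nu}$ in the norm used for (\ref{volt}). Hence $k^\nu u_{\rm in}$ tends to a multiple of a nonzero real solution with $\lambda=0$.

The Wronskian of a nonzero real solution with $u_{\rm out}$ cannot vanish, because $W(u_{\rm out},\bar u_{\rm out})=i$. So $k^\nu\alpha$ and $k^\nu\beta$ have limits of the same modulus $\gamma>0$. For any scale-free state, (\ref{gen}) gives a finite limit
\be\label{ir}
\lim_{k\to0}k^{2\nu}\tilde\N\ \ge\ \gamma^2\left[1+2f-2\sqrt{f(1+f)}\right]>0 .
\ee
Thus $\tilde\N^\bot\propto k^{-1}$ and $\tilde\N^\|\propto k^{-2s-1}$ at small $k$. There are two cases.

If $s\ge1$, the longitudinal integral in (\ref{n}) diverges at $k=0$ for every scale-free state. For radiation the divergence is logarithmic.

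If $s<1$, the integral converges at $k=0$. By (\ref{gen}) and (\ref{uv}), $\tilde\N\to f$ as $k\to\infty$. Convergence therefore requires $f=0$, which means that every $c_{\bf k}$ annihilates the state. For this vacuum the integral does converge, by (\ref{uv}).

We have proved that \emph{a scale-free initial state with a finite density of created vector bosons exists if and only if $w>1/3$, and that it is unique.}

\subsection{Transverse bosons in the stiff state}

For $s=\nu=1/2$ the modes are Airy functions of $-\lambda-\eta$, as in~\cite{lv}. The function
$$
U(\lambda)=|u_{\rm out}(0)|^2=\frac\pi2\left[{\rm Ai}^2(-\lambda)+{\rm Bi}^2(-\lambda)\right]
$$
satisfies $U'''+4\lambda U'+2U=0$, and $|u'_{\rm out}(0)|^2=\lambda U+U''/2$. The initial mode is a plane wave, so $\N^\bot=(2\lambda U+U''/2)/(2k)-1/2$. The equation for $U$ makes the integrand a total derivative:
$$
k^2\N^\bot dk=d\left[\frac{\lambda U''+4\lambda^2U}{12}+\frac{U'}{24}-\frac{\lambda^{3/2}}6\right].
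$$
The bracket vanishes at infinity, where $U=\frac12\lambda^{-1/2}[1+O(\lambda^{-3})]$. Since $U'(0)=-1/\sqrt3$,
\be\label{Jt}
J^\bot\equiv\int_0^\infty k^2\N^\bot dk=\frac1{24\sqrt3}.
\ee

\subsection{Longitudinal bosons in the stiff state}

For $s=1/2$, $\nu=1$ the constants are
\be
A=\frac{3^{-1/3}}{\Gamma^2(2/3)}=0.37813\ldots,\qquad \kappa=\frac1{3A},\qquad \sigma_0=\frac{3\pi}{32}.
\ee
The value of $\kappa$ follows from (\ref{kap}) and the duplication formula. Equations (\ref{Pi}) and (\ref{G}) become
\be\label{st1}
\ln\Pi(\lambda)=-\frac\lambda{3A}+\sum_nF\!\left(\frac\lambda{E_n}\right),\qquad F(z)=\ln(1+z+z^2)-z,
\ee
\be\label{st2}
G=\frac{3A}\pi\int_0^\infty\frac{k^3+iq^3}{k^6+q^6}\,\frac{dq}{\Pi(-q^2)} .
\ee
These formulas bound $J^\|=\int_0^\infty k^2\N^\|dk$ without a calculation of the levels. We write $X=\Re G>0$ and note that $X^2/(1+2X)$ and $X/(1+2X)$ increase with $X$.

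We begin with the upper bound. The derivative $F'(z)=z(1-z)/(1+z+z^2)$ is negative for $z<0$. Hence $1/\Pi(-q^2)$ decreases with $q$, starting from $1$. Replacing it by $1$ in (\ref{st2}) increases $X$. By Chebyshev's integral inequality this also increases $\Im G/X$, which is the mean of $(q/k)^3$. Since
$$
\int_0^\infty\frac{dz}{1+z^6}=\frac\pi3,\qquad \int_0^\infty\frac{z^3dz}{1+z^6}=\frac\pi{3\sqrt3},
$$
we find $X\le A/k^2$ and $|G|^2\le4X^2/3$.

On the other hand, $\int d\sigma=\sigma_0$ gives $X\le\sigma_0/k^3$, and the Cauchy--Schwarz inequality gives $|G|^2\le\sigma_0X/k^3$. Inserting both pairs of estimates into (\ref{NG}), we obtain for all $k$
\be\label{up}
\N^\|\le\frac{4A^2}{3k^2(k^2+2A)},\qquad
\N^\|\le\frac{\sigma_0^2}{k^3(k^3+2\sigma_0)} .
\ee

The first bound is asymptotically exact at small $k$, as the substitution $q=kz$ in (\ref{st2}) shows. The second is asymptotically exact at large $k$, by (\ref{uv}). Thus
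\be
\N^\|\simeq\frac{2A}{3k^2}\quad(k\to0),\qquad
\N^\|\simeq\frac{9\pi^2}{1024\,k^6}\quad(k\to\infty).
\ee
For transverse bosons $\sigma_0=1/8$, so $\N^\|/\N^\bot\to9\pi^2/16$ at large momenta.

Using the first bound (\ref{up}) for $k^2<A$ and the second for $k^2>A$, we get
\be\label{Ju}
J^\|\le\frac{(2A)^{3/2}}3\arctan\frac1{\sqrt2}
+\frac{\sigma_0}6\ln\left(1+\frac{2\sigma_0}{A^{3/2}}\right)<0.197 .
\ee

We turn to the lower bound. Omitting the centrifugal term in (\ref{L}) lowers the levels to the moduli of the zeros of ${\rm Ai}$. The Hadamard product for ${\rm Ai}$, together with ${\rm Ai}''(0)=0$, then gives
$$
\sum_nE_n^{-2}\le\left[{\rm Ai}'(0)/{\rm Ai}(0)\right]^2<0.532 .
$$
Also $F(z)\le z^2/2$ for $z\ge0$. With $r=k^2/(3A)$, eq.~(\ref{st1}) yields $-\ln\Pi(k^2)\ge r-0.343\,r^2$.

The function
$$
\frac{r-\ln(1+r)}{r^2}=\int_0^1\frac{t\,dt}{1+rt}
$$
decreases, and it exceeds $0.35$ at $r=2/3$. Hence $1/\Pi(k^2)\ge1+r$ for $k^2\le2A$. In this interval the two equations (\ref{NG}) give
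$$
X\ge\frac A{k^2}-\frac16,\qquad
\N^\|\ge\frac{X^2}{1+2X}\ge\frac{(1-r/2)^2}{6r(1+r)} .
$$
Integrating over this interval alone, we find
\be\label{Jl}
J^\|\ge\frac{(3A)^{3/2}}{24}\left[9\arctan z-5z+\frac{z^3}3\right]_{z=\sqrt{2/3}}>0.1138 .
\ee

\subsection{The total density}

Restoring $\mu^3=2M_v^2H_0$ and collecting (\ref{Jt}), (\ref{Ju}) and (\ref{Jl}), we obtain
\be\label{C}
\boxed{\;n_v=C\,M_v^2H_0,\qquad C=\frac1{\pi^2}\left(J^\|+\frac1{12\sqrt3}\right),\qquad 0.0164<C<0.0249\;}
\ee
Longitudinal bosons make up between 70 and 81 per cent of this density. The scale $(M_v^2H_0)^{1/3}$, which enters~\cite{src} as a temperature, appears here without collisions. The coefficient is about five to eight times smaller than the value $0.123$ obtained there with the thermal factor.

If the stiff law is extended to the present epoch, as in conformal cosmology, then $H_0=70$ km/s/Mpc gives $(2M_W^2+M_Z^2)H_0\simeq4.1\cdot10^3\ {\rm cm}^{-3}$. The three fields $W^\pm,Z$ then yield roughly 70 to 100 bosons per ${\rm cm}^3$, to be compared with 411 relic photons.

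The leading term of the density does not require exact scale invariance of the initial state. Let $f_k$ be independent of the mass, with $\int(1+k^2)f_k\,dk<\infty$. For both polarizations $\N\le{\rm const}\cdot\mu^2/k^2$, by (\ref{uv}) and the finiteness of the limit (\ref{ir}). At large $\mu$ the second term of (\ref{gen}) therefore contributes $O(\mu^2)$ to $\int k^2\tilde\N dk$. The third term contributes at most
$$
2\left[\int k^2\N(1+f_k)\,dk\right]^{1/2}\left[\int k^2(1+\N)f_k\,dk\right]^{1/2}=O(\mu^{5/2}).
$$
Hence $n_v/(M_v^2H_0)\to C$ as $M_v\to\infty$ for every such state.

\section{Creation after an Inflationary Stage}

Let the power-law stage begin at $\eta_e>0$ and be preceded by a de Sitter stage $a=1/(H_e|\tau|)$, where $\tau<0$ is its conformal time. We take $a$ and $a'$ to be continuous, as in~\cite{ags,pv}. With $\epsilon=M_v/H_e$ and $\mu=1$, this means
$$
|\tau_e|=\eta_e/s,\qquad \epsilon=M(\eta_e)\,|\tau_e|=\eta_e^{s+1}/s .
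$$
In the de Sitter stage $(1/a)''=0$, and the Bunch--Davies solution of (\ref{u}) is
$$
u=\tfrac12\sqrt{\pi|\tau|}\,H^{(1)}_\rho(k|\tau|),\qquad \rho=\sqrt{1/4-\epsilon^2}.
$$

Let $\epsilon\to0$ at fixed $k$. Then $k|\tau_e|\to0$ and $(k|\tau_e|)^{1/2-\rho}\to1$. At the junction $|u|\to(2k)^{-1/2}$ and $\tau u'\to0$, so (\ref{u}) gives
$$
\epsilon\,|v|\to(2k)^{-1/2},\qquad p=O(\eta_e^s).
$$
Since $p_{\rm out}$ is bounded near $\eta=0$, the equation $v'=\omega^2p/M^2$ gives $v_{\rm out}(\eta_e)=O(\eta_e^{1-2s}|\ln\eta_e|)$.

The modulus of the Bogoliubov coefficient is $|v\,p_{\rm out}-p\,v_{\rm out}|$. After multiplication by $\epsilon$, the second term is $O(\eta_e^2|\ln\eta_e|)$ and vanishes. The squared modulus of the first tends to $|p_{\rm out}(0)|^2/(2k)$. Therefore, for every $-1/3<w\le1$ and fixed $k/\mu$,
\be\label{infl}
\boxed{\;\lim_{M_v/H_e\to0}\ \frac{M_v^2}{H_e^2}\,\N^\|_{\rm infl}(k)
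=\frac{\Gamma^2(1-\delta/2)}{4\pi}\left(\frac2\delta\right)^{1-\delta}\frac\mu k\ \Pi\!\left(\frac{k^2}{\mu^2}\right)\;}
\ee
where $\mu=a_eH_e(s\epsilon)^\delta/s$. This formula fixes the normalization and the shape of the spectrum in the region $k\sim\mu$, where the approximate solutions of~\cite{gmr,ags,kl,bst} have to be joined. We note three cases.

For dust, $s=2$, eq.~(\ref{tr}) gives $Z=\sum E_n^{-1}$, and the exponentials in (\ref{Pi}) cancel:
$$
\Pi(\lambda)=\prod_n\left(1-\frac\lambda{E_n}+\frac{\lambda^2}{E_n^2}\right).
$$
The $E_n$ are the levels of the quartic oscillator with angular momentum $2$.

For radiation, $E_n=4n+1$ and
$$
\Pi(\lambda)=e^{-\pi\lambda/4}\,\frac{\Gamma^2(5/4)}{|\Gamma(5/4+i\lambda/4)|^2}.
$$
This is the case covered by the Whittaker modes of~\cite{pv}.

For the stiff state, (\ref{NG}) gives $k^2\Pi(k^2)=2A/(1+2X)$. At $k\gg\mu$ the limiting spectrum approaches from below the plateau $dn_v/d\ln k=(a_eH_e)^3/(2\pi^3)$.

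\section{Conclusion}

Our main result is the exact distribution (\ref{main}) of longitudinal vector bosons created from vacuum, together with the finite density (\ref{C}) in the stiff state. The dominance of longitudinal bosons found in~\cite{src} survives, while the ultraviolet divergence disappears. The equation of state matters at small momenta: a scale-free initial state can give a finite density precisely when the universe is stiffer than radiation.

The results have the following limits. The field is free and the metric is fixed, so we have not treated decays, thermalization, back reaction or the baryon asymmetry. The absence of a scale in the initial state is a physical assumption, relaxed only as described in Section 3.4. The selected vacuum has a power-law tail, and we do not claim that it is a Hadamard state. The integral $J^\|$ is determined by (\ref{main}) and bounded on both sides, but we have not reduced it to known constants. Finally, the limit (\ref{infl}) is taken at fixed $k/\mu$ and does not describe momenta of order $a_eH_e$.

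\begin{thebibliography}{99}
\bibitem{par} L. Parker, Phys. Rev. {\bf 183} (1969) 1057.
\bibitem{mms} S.G. Mamaev, V.M. Mostepanenko, A.A. Starobinsky, Sov. Phys. JETP {\bf 43} (1976) 823.
\bibitem{lv} J. Lankinen, I. Vilja, arXiv:1612.02586.
\bibitem{src} D. Blaschke, V. Pervushin, D. Proskurin, S. Vinitsky, A. Gusev, {\it Origin of Matter from Vacuum in Conformal Cosmology}, hep-th/0206246.
\bibitem{later} D. Blaschke et al., {\it Cosmological Production of Vector Bosons and Cosmic Microwave Background Radiation}, hep-ph/0504225.
\bibitem{ful} S.A. Fulling, Gen. Rel. Grav. {\bf 10} (1979) 807.
\bibitem{gp} A.A. Grib, Yu.V. Pavlov, arXiv:1601.06618, and references therein.
\bibitem{gmr} P.W. Graham, J. Mardon, S. Rajendran, Phys. Rev. D {\bf 93} (2016) 103520.
\bibitem{ags} A. Ahmed, B. Grzadkowski, A. Socha, arXiv:2005.01766.
\bibitem{kl} E.W. Kolb, A.J. Long, arXiv:2009.03828.
\bibitem{bst} E. Bertuzzo, G.M. Salla, A. Tesi, arXiv:2603.03430.
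\bibitem{pv} T. Prokopec, W. Valkenburg, astro-ph/0606315.
\bibitem{csz} D.J.H. Chung, N. Sudhir, J. Zhang, arXiv:2611.21271.
\bibitem{det} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975; A. Voros, J. Phys. A {\bf 32} (1999) 5993; P. Dorey, C. Dunning, R. Tateo, J. Phys. A {\bf 40} (2007) R205.
\bibitem{disp} B. Simon, Ann. Phys. {\bf 58} (1970) 76; C.M. Bender, T.T. Wu, Phys. Rev. D {\bf 7} (1973) 1620.
\bibitem{dlmf} F.W.J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010, Chs. 5, 9, 10; I.S. Gradshteyn, I.M. Ryzhik, {\it Table of Integrals, Series, and Products}, Sec. 6.576.
\bibitem{olv} F.W.J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{ssv} R.L. Schilling, R. Song, Z. Vondra\v{c}ek, {\it Bernstein Functions}, 2nd ed., de Gruyter, 2012.
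\end{thebibliography}

\end{document}
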